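\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
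\DeclareMathOperator{\tr}{tr}

\title[Coupled Lakshmanan-Porsezian-Daniel equation]{Inverse scattering transform for the $N$-component Lakshmanan-Porsezian-Daniel equation with arbitrary bounded backgrounds and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inverse scattering transform is constructed for the focusing $N$-component Lakshmanan-Porsezian-Daniel equation. It applies to every bounded initial datum with $s>2$ derivatives in the H\"older or uniformly local Sobolev sense, with no further assumption at spatial infinity or on the spectrum. The scattering data are defined by Weyl eigenfunctions. The inverse problem is reduced to a $\db$-problem whose base point moves with the spectral parameter, and this problem is shown to be uniquely solvable for all $x$ and $t$. The reconstructed potential is the unique global solution in a natural class of bounded weak solutions. Nonzero boundary conditions are preserved even if they are non-parallel, have unequal amplitudes, oscillate in space or are approached arbitrarily slowly. The condition $s>2$ is optimal for the amplitude bound: solutions whose data are bounded in $C^{2}$ can be arbitrarily large at time one.
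\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The inverse scattering transform (IST) originates in the solution of the Korteweg-de Vries equation in~\cite{GGKM}. Zakharov and Shabat~\cite{ZS} carried it over to the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
\ii q_{t}+q_{xx}+2|q|^{2}q=0 .
\end{equation}
Nonzero boundary conditions (NZBC) were treated in~\cite{BK} for~\eqref{NLS}, in~\cite{KBK} for the focusing Manakov system, and in~\cite{LSG} for any number of components.

This paper concerns the coupled form of the Lakshmanan-Porsezian-Daniel (LPD) equation~\cite{LPD},
\begin{equation}\label{LPD}
\begin{split}
\ii\q_{t}&+\q_{xx}+2|\q|^{2}\q+\sigma\big[\q_{xxxx}+2|\q_{x}|^{2}\q+2(\q_{x}^{\dagger}\q)\q_{x}+6(\q^{\dagger}\q_{x})\q_{x}+4|\q|^{2}\q_{xx}\\
&+4(\q^{\dagger}\q_{xx})\q+2(\q_{xx}^{\dagger}\q)\q+6|\q|^{4}\q\big]=\mathbf{0},\qquad \q(x,0)=\q^{0}(x),
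\end{split}
\end{equation}
where $\q(x,t)\in\C^{N}$ and $\sigma\neq0$ is real. For $N=2$ it models ultrashort pulses in a birefringent fiber. Han, Ye and Zhang~\cite{HYZ} developed the IST for $N=2$ under the parallel NZBC
\begin{equation}\label{NZBC}
\q^{0}-\q_{\pm}\in L^{1}(\R^{\pm}),\qquad \q_{+}=\ee^{\ii\Delta\delta}\q_{-},\qquad \Delta\delta\in\R .
\end{equation}
Assuming simple discrete eigenvalues, they formulated a Riemann-Hilbert (RH) problem and obtained its pure soliton solutions. Their construction starts from a solution of~\eqref{LPD} that is assumed to exist, and solvability of the general RH problem is not proved. They proposed non-parallel boundary conditions, space-dependent boundary conditions, slowly decaying potentials and rogue waves as further problems.

Several of these questions have been studied for related equations. Non-parallel NZBC were treated for the defocusing Manakov system~\cite{ABP}, and counterpropagating waves for~\eqref{NLS}~\cite{BLM}. For the scalar LPD equation, higher-order poles were considered in~\cite{WL} and a one-sided NZBC in~\cite{ZHZ}. Zhou~\cite{Z1} and Bilman and Miller~\cite{BM} removed assumptions on the discrete spectrum by using entire solutions of the Lax pair in a bounded region of the spectral plane.

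The work closest to this paper is that of Kotani, Wang, Xu and Zhang~\cite{KWXZ}, who need no boundary conditions. They construct the scalar NLS flows of order at most $n$ on a class that contains $W^{2n+1,\infty}(\R)$. For~\eqref{LPD} this covers $N=1$ and data with nine bounded derivatives. They also prove global well-posedness of the cubic NLS equation in a modulation space with five derivatives. Klaus~\cite{K} removed the derivatives for the defocusing cubic equation.

The aim here is to solve~\eqref{LPD} for every $N$, without boundary conditions, and with the optimal number of derivatives. The data lie in a space $\cM^{s}$ with $s>2$, defined in~\eqref{norms}. All functions in $C_{b}^{2,\alpha}(\R)$ with $\alpha>0$, and in particular all functions in $W^{3,\infty}(\R)$, are admissible. We prove the following.
\begin{enumerate}
\item The inverse problem has exactly one solution for every $(x,t)\in\R^{2}$, with no spectral assumption (Theorem~\ref{thm:inverse}).
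\item The reconstruction formula gives a global solution, bounded on every time strip. It depends continuously on the datum and is unique among bounded weak solutions (Theorems~\ref{thm:unique} and~\ref{thm:main}).
\item The behavior at $x=\pm\infty$ is preserved for all time, whatever the backgrounds and the rate of approach (Corollary~\ref{cor:bc}).
\item The amplitude bound fails for every $s\le2$ (Theorem~\ref{thm:sharp}).
\end{enumerate}

Two devices give the threshold $s=2$. First, for each value of the spectral parameter we evaluate the initial eigenfunctions at the point from which the corresponding wave travels to $(x,t)$. This makes the time-dependent exponentials unitary. Second, the background rotates the polarization of that wave by a large amount on the way. We show that the rotation stays bounded and that its failure to be analytic is quadratically small.

Other ingredients are adapted from earlier work. The use of Weyl functions near the real axis, and of compactness and translations to get uniform bounds, follows~\cite{KWXZ}. The vanishing argument is a version of Zhou's~\cite{Z2}, and nonanalytic extensions are familiar from~\cite{MM}. The evolution of Weyl functions is studied in~\cite{S} and is used for uniqueness in~\cite{SZ}. Local smoothing is derived from a microscopic conservation law, as in~\cite{HKV}. The counterexample rests on dispersive focusing, as in~\cite{BPSS}.

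Section~2 introduces the Weyl eigenfunctions, the scattering data and the auxiliary eigenfunctions. Section~3 solves the inverse problem. Section~4 proves uniqueness and global existence. Section~5 treats boundary conditions and optimality, and Section~6 concludes.

\section{Direct scattering problem}

\subsection{Lax pair and the class of potentials}

Put
\begin{equation}\label{JQ}
J=\begin{bmatrix}1&0\\0&-I_{N}\end{bmatrix},\quad
Q=\begin{bmatrix}0&\q^{\dagger}\\-\q&0\end{bmatrix},\quad
A=-\ii kJ+Q,\quad \Omega(k)=8\sigma k^{4}-2k^{2}.
\end{equation}
The words \emph{diagonal} and \emph{off-diagonal} always refer to these blocks, and $F=F_{d}+F_{o}$ is the corresponding splitting. We write $|\cdot|$ for the Euclidean or operator norm, and
\[
\jb{k}=(1+|k|^{2})^{1/2},\qquad \db=\partial/\partial\bar k,\qquad F^{\sharp}(k)=F(\bar k)^{\dagger},\qquad a=2\ii kJ .
\]
Thus $A^{\sharp}=-A$, and $a$ anticommutes with off-diagonal matrices. Constants may depend on $N$ and $\sigma$.

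The equations $P_{x}=[A,P]$ and $P^{2}=I$ determine a formal series $P=J+\sum_{l\ge1}P_{l}k^{-l}$. The first gives the off-diagonal parts recursively, and the second gives the diagonal parts. Let $E=-\ii(\Omega P)_{+}$, where $+$ denotes the polynomial part. Explicitly,
\begin{equation}\label{E}
\begin{split}
E={}&-\ii\Omega J+\ii J(aQ-Q_{x}+Q^{2})+\ii\sigma J\big(a^{3}Q-a^{2}Q_{x}+aQ_{xx}-Q_{xxx}+a^{2}Q^{2}+a[Q,Q_{x}]\\
&+QQ_{xx}+Q_{xx}Q-Q_{x}^{2}-2aQ^{3}+3Q^{2}Q_{x}+3Q_{x}Q^{2}-3Q^{4}\big).
\end{split}
\end{equation}
The Lax pair $\psi_{x}=A\psi$, $\psi_{t}=E\psi$ is that of~\cite{HYZ}, up to a scalar term and the background phase. We have
\begin{equation}\label{zc}
\begin{split}
A_{t}-E_{x}+[A,E]={}&Q_{t}+\ii J(Q_{xx}-2Q^{3})+\ii\sigma J\big(Q_{xxxx}-4Q^{2}Q_{xx}-4Q_{xx}Q^{2}\\
&-2QQ_{xx}Q-6Q_{x}QQ_{x}-2QQ_{x}^{2}-2Q_{x}^{2}Q+6Q^{5}\big),
\end{split}
\end{equation}
and this vanishes exactly when~\eqref{LPD} holds.

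Fix a real even $\beta\in C_{c}^{\infty}(-1,1)$ with $\sum_{j\in\mathbb{Z}}\beta(\zeta-j)=1$. Let $\square_{j}$ be the Fourier multiplier with symbol $\beta(\zeta-j)$, and define
\begin{equation}\label{norms}
\|f\|_{s}=\sup_{j}\jb{j}^{s}\|\square_{j}f\|_{\infty},\qquad \|f\|_{*}=\sum_{j}\|\square_{j}f\|_{\infty},\qquad \cM^{s}=\{f:\|f\|_{s}<\infty\}.
\end{equation}
The modulation space $\cM^{s}$ contains the H\"older space $C_{b}^{s}$ and the uniformly local Sobolev space $H^{s}_{\mathrm{ul}}$. For $s>2$ we have $\cM^{s}\subset C_{b}^{1}$ and $\|f\|_{\infty}\le\|f\|_{*}\lesssim\|f\|_{s}$. Since $\square_{j}(\square_{l}f\,\square_{m}g)=0$ for $|j-l-m|\ge3$,
\begin{equation}\label{tame}
\|fg\|_{*}\lesssim\|f\|_{*}\|g\|_{*},\qquad \|fg\|_{s}\lesssim\|f\|_{s}\|g\|_{*}+\|f\|_{*}\|g\|_{s}.
\end{equation}

For $s>2$ and $\rho\ge1$, let $\cB=\{\q^{0}:\|\q^{0}\|_{s}\le\rho\}$, \emph{with the topology of locally uniform convergence}. This set is translation invariant, and it is compact by the Arzel\`a-Ascoli theorem. Mollification shows that $\cB\cap C_{b}^{\infty}$ is dense in $\cB$.

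\subsection{Weyl eigenfunctions and scattering data}\label{ss:weyl}

Let $Q=Q(x)$ be bounded and continuous, and let $|\im k|>2\|Q\|_{\infty}$. On bounded off-diagonal functions, $K^{0}=(\partial_{x}+a)^{-1}$ is a convolution with one-sided exponentials and has norm at most $1/(2|\im k|)$. Hence $X\mapsto K^{0}(Q-XQX)$ is a contraction of the unit ball. Its fixed point is the only off-diagonal solution in that ball of the Riccati equation
\begin{equation}\label{ric}
X_{x}+aX=Q-XQX,
\end{equation}
and $\|X\|_{\infty}\le\|Q\|_{\infty}/|\im k|$. The Picard iteration shows that bounded, locally uniform convergence of potentials implies the same convergence of $X$. Also $aX\to Q$ pointwise as $k\to\ii\infty$, because $aK^{0}$ is an approximate identity.

If $D$ is diagonal and invertible and $D_{x}=QXD$, then
\begin{equation}\label{weyl}
(I+X)D\,\ee^{-\ii kxJ}
\end{equation}
is a fundamental solution of $\psi_{x}=A\psi$. Its columns are the Weyl eigenfunctions. Note that $|QX|\le|\im k|/4$. For $\im k>0$, the first column therefore spans the solutions bounded on $\R^{-}$, and the other columns span the solutions bounded on $\R^{+}$. For $\im k<0$ the half-lines are exchanged.

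Let $X$ belong to the initial datum. We define the \emph{scattering data} by
\begin{equation}\label{U}
U(k)=\big(I+X(0,k)\big)\big(I-X(0,k)^{2}\big)^{-1/2},\qquad |\im k|>2\|\q^{0}\|_{\infty}.
\end{equation}
Under~\eqref{NZBC} and for large $\im k$, the first column of $U$ is proportional to the Jost eigenfunction $\psi_{-,1}$ of~\cite{HYZ} at $x=t=0$. The other two columns have the same span as the eigenfunctions $\psi_{+,2}$ and $\mu_{1}$ of that paper. Eigenvalues, norming constants and branch points will not need separate treatment.

\subsection{Auxiliary eigenfunctions}

In the rest of this section $Q=Q(y)$ is the matrix of $\q^{0}\in\cB$. We extend $X$ to all $k\in\C$ as an approximate solution of~\eqref{ric}.

\begin{lemma}\label{lem:X}
There are $\Lambda=\Lambda(s,\rho)$ and an off-diagonal function $\tX(y,k)$ on $\R\times\C$, with $|\tX|\le\frac12$ and $\tX^{\sharp}=-\tX$, that have the following properties. Put
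\[
R=Q-\tX Q\tX-\tX_{y}-a\tX,\quad Y=\db\tX,\quad \Sigma=\{|k|\le4\Lambda\}\cup\{2|k||\im k|\le\Lambda\}.
\]
Then $\tX$ and $R$ are smooth in $k$ with values in $C_{b}^{1}(\R)$, and $R=Y=0$ for $k\notin\Sigma$. Uniformly in $y$ and $\q^{0}\in\cB$,
\begin{equation}\label{Xest}
|\tX|\lesssim\jb{k}^{-1},\quad |R|\lesssim\jb{k}^{-s},\quad |R_{y}|\lesssim\jb{k}^{1-s},\quad |Y|\lesssim\jb{k}^{2-s},\quad |Y_{y}|\lesssim\jb{k}^{3-s}.
\end{equation}
For fixed $k$, the functions $\tX,R,Y$ depend continuously on $\q^{0}\in\cB$, locally uniformly in $y$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $|k|\ge\Lambda\ge4$ and $\delta=\Lambda/|k|$. Define Fourier multipliers $\Pi$ and $K$ on off-diagonal functions by the symbols
\[
\chi\Big(\frac{|\zeta\pm2k|}{\delta}\Big),\qquad \frac{1-\chi(|\zeta\pm2k|/\delta)}{\ii(\zeta\pm2k)} .
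\]
The upper sign is used in the upper right block and the lower sign in the lower left block. Then
\[
(\partial_{y}+a)K=I-\Pi,\qquad (K(k)F)^{\dagger}=K(\bar k)F^{\dagger}.
\]
For $2|\im k|>\delta$ we have $\Pi=0$, and $K=K^{0}$ is analytic in $k$.

A symbol in $H^{1}(\R)$ has a kernel in $L^{1}(\R)$. Thus $\Pi$ and $K$ depend smoothly on $k$ as bounded operators. After rescaling $\zeta$ by $\delta$, the kernels of $\Pi$, $K$, $\db\Pi$, $\db K$ are seen to have $L^{1}$ norms $O(1)$, $O(\delta^{-1})$, $O(\delta^{-1})$, $O(\delta^{-2})$. If $|j\pm2k|\ge4$, then $K$ has norm $O(|j\pm2k|^{-1})$ on the range of $\square_{j}$ in the corresponding block. Summing separately over $|j|\le|k|$ and $|j|>|k|$ gives
\begin{equation}\label{Kest}
\|KF\|_{s}\lesssim\delta^{-1}\|F\|_{s},\qquad
\|KF\|_{*}\lesssim\big(|k|^{-1}+|k|^{1-s}+\delta^{-1}|k|^{-s}\big)\|F\|_{s}\lesssim|k|^{-1}\|F\|_{s},
\end{equation}
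with constants independent of $\Lambda$.

By~\eqref{tame} and~\eqref{Kest},
\[
\|(KF_{1})Q(KF_{2})\|_{s}\lesssim\rho\Lambda^{-1}\|F_{1}\|_{s}\|F_{2}\|_{s}.
\]
Take $\Lambda$ to be a large multiple of $\rho^{2}$. Then $F\mapsto Q-(KF)Q(KF)$ is a contraction of $\{\|F\|_{s}\le2\rho\}$. Let $F$ be its fixed point and put $\tX=KF$. Then $R=\Pi F$, $\|\tX\|_{*}\lesssim\rho/|k|$ and $|\tX|\le\frac12$. Uniqueness of the fixed point gives $\tX^{\sharp}=-\tX$. The implicit function theorem gives smoothness in $k$, and analyticity for $2|\im k|>\delta$.

The symbols of $\Pi$, $\db\Pi$ and $\db K$ are supported in $|\zeta\pm2k|\le1$. They involve only boundedly many $\square_{j}$, all with $|j|\asymp|k|$. This proves the bounds on $R$ and $R_{y}$, and also
\[
\|(\db\Pi)F\|_{*}\lesssim|k|^{1-s},\qquad \|(\db K)F\|_{*}\lesssim|k|^{2-s}.
\]
Now
\begin{equation}\label{Yeq}
Y=(\db K)F-K(YQ\tX+\tX QY).
\end{equation}
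The last term is a linear function of $Y$ with norm $O(\rho^{2}/\Lambda)\le\frac12$ in $\|\cdot\|_{*}$. Hence $|Y|\lesssim|k|^{2-s}$. It follows that $\db R=(\db\Pi)F-\Pi(YQ\tX+\tX QY)=O(|k|^{1-s})$, and then
\[
Y_{y}=-aY-YQ\tX-\tX QY-\db R=O(|k|^{3-s}).
\]
Products and convolutions with $L^{1}$ kernels preserve bounded, locally uniform convergence. The Picard iteration for $F$ and the Neumann series for~\eqref{Yeq} converge uniformly on $\cB$. This proves continuity in $\q^{0}$.

Finally, multiply $\tX$ by $1-\chi(|k|/(4\Lambda))$ and extend it by zero. This changes $\tX$ and $R$ only for $|k|\le4\Lambda$, where all quantities in~\eqref{Xest} remain bounded.
\end{proof}

By the uniqueness in Section~\ref{ss:weyl}, $\tX=X$ when $k\notin\Sigma$ and $|\im k|>2\|Q\|_{\infty}$. The \emph{auxiliary eigenfunction} is $T=(I+\tX)\widetilde D$, where the diagonal matrix $\widetilde D$ solves
\begin{equation}\label{D}
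\widetilde D_{y}=\big(Q\tX-(I-\tX^{2})^{-1}\tX R\big)\widetilde D,\qquad \widetilde D(0,k)=\big(I-\tX(0,k)^{2}\big)^{-1/2}.
\end{equation}
The definition of $R$ can be written as $\tX_{y}=A(I+\tX)-(I+\tX)(-\ii kJ+Q\tX)-R$. Therefore
\begin{equation}\label{T}
T_{y}=AT+T(\ii kJ-S),\qquad S=\widetilde D^{-1}(I-\tX^{2})^{-1}R\widetilde D .
\end{equation}
Equation~\eqref{D} was chosen so that the error $S$ is exactly off-diagonal.

\subsection{Symmetry and asymptotic behavior}

The coefficient in~\eqref{D} is only $O(|k|^{-1})$, but $T$ will be needed at distances $|y|\sim|k|^{3}$. The next lemma gives control at those distances.

\begin{lemma}\label{lem:T}
We have $T^{\sharp}T=I$. The matrices $S$ and $V=T^{-1}\db T$ vanish for $k\notin\Sigma$. For every $L>0$, uniformly for $\q^{0}\in\cB$, $k\in\Sigma$ and $|y|\le L\jb{k}^{3}$,
\begin{equation}\label{Vest}
\begin{gathered}
|S|\lesssim\jb{k}^{-s},\qquad |V_{o}|\lesssim\jb{k}^{2-s},\qquad |V_{d}|\lesssim\jb{k}^{1-s}+\jb{k}^{5-2s},\\
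|S_{y}|\lesssim\jb{k}^{1-s},\qquad |V_{y}|\lesssim\jb{k}^{3-s}.
\end{gathered}
\end{equation}
For fixed $k$, both $S$ and $V$ are continuous in $(\q^{0},y)\in\cB\times\R$.
\end{lemma}

\begin{proof}
The matrix $H=T^{\sharp}T=\widetilde D^{\sharp}(I-\tX^{2})\widetilde D$ is diagonal and equals $I$ at $y=0$. By~\eqref{T}, $H_{y}=-S^{\sharp}H-HS$ is off-diagonal. Hence $H_{y}=0$ and $H=I$. Outside $\Sigma$, $R=0$ and $T$ is analytic, so $S=V=0$.

Let $k\in\Sigma$, so that $|\im k|\lesssim\jb{k}^{-1}$. Take a constant vector $u$ with $Ju=\pm u$, and put $v=\widetilde Du$ and $\psi=Tu=v+\tX v$. The vectors $v$ and $\tX v$ lie in opposite eigenspaces of $J$. By~\eqref{T},
\[
\psi_{y}=(A\pm\ii k)\psi-(I-\tX)^{-1}Rv .
\]
Since $A+A^{\dagger}=2(\im k)J$ and $v^{\dagger}Rv=0$,
\[
\partial_{y}|\psi|^{2}=\mp4(\im k)|\tX v|^{2}+O\big(|\tX||R||v|^{2}\big)=O(\jb{k}^{-3})|\psi|^{2}.
\]
As $|\psi|\asymp|v|$, both $\widetilde D$ and $\widetilde D^{-1}$ are bounded for $|y|\le L\jb{k}^{3}$.

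Next,
\[
V=\widetilde D^{-1}(I-\tX^{2})^{-1}(I-\tX)Y\widetilde D+\widetilde D^{-1}\db\widetilde D,\qquad
V_{o}=\widetilde D^{-1}(I-\tX^{2})^{-1}Y\widetilde D .
\]
Both $\tX_{y}$ and the coefficient in~\eqref{D} are bounded. So~\eqref{Xest} gives the bounds on $S$, $V_{o}$ and their $y$-derivatives. It also gives $V_{d}(0,k)=O(|\tX||Y|)=O(\jb{k}^{1-s})$. Applying $\db$ to~\eqref{T} yields $V_{y}=[S-\ii kJ,V]-\db S$. Because $S$ is off-diagonal, the diagonal part of this identity is
\begin{equation}\label{Vd}
(V_{d})_{y}=[S,V_{o}]=O(\jb{k}^{2-2s}).
\end{equation}
Integration gives the bound on $V_{d}$. Continuity follows from Lemma~\ref{lem:X}, \eqref{D} and~\eqref{Vd}.
\end{proof}

\section{Inverse problem}

\subsection{Factorization problem and \texorpdfstring{$\db$}{dbar}-problem}

Let $\theta=kx+\Omega(k)t$. A \emph{nonreal ray} is a ray from the origin that is not contained in $\R$.

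\begin{problem}\label{pb}
Given $(x,t)\in\R^{2}$, find an entire matrix function $\Phi(x,t,\cdot)$ of finite order such that
\[
\Phi(x,t,k)\,U(k)\,\ee^{\ii\theta J}\to I\qquad\text{as $k\to\infty$ along every nonreal ray.}
\]
\end{problem}

Let $\Phi_{0}(y,k)$ solve $\partial_{y}\Phi_{0}=A\Phi_{0}$, $\Phi_{0}(0,k)=I$, for the initial datum. It is entire in $k$, and $\Phi_{0}^{\sharp}\Phi_{0}=I$. For $k=\xi+\ii\eta$, define the base point and the phase
\begin{equation}\label{ystar}
y_{*}=\frac{\im\theta}{\im k}=x+t\big(32\sigma\xi(\xi^{2}-\eta^{2})-4\xi\big),\qquad \varphi=\theta-ky_{*}.
\end{equation}
Both are real polynomials in $(\xi,\eta)$ and are even in $\eta$. For real $k$ we have $y_{*}=x+t\Omega'(k)$, the starting point of the linear wave packet that reaches $x$ at time $t$. Put
\begin{equation}\label{G}
G(x,t,k)=\Phi_{0}(y_{*},k)^{-1}\,T(y_{*},k)\,\ee^{\ii\varphi J}.
\end{equation}
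Then $G^{\sharp}G=I$, and Gronwall's inequality gives $|G|\le\exp(C\jb{k}^{4})$.

By~\eqref{T}, $\partial_{y}(\Phi_{0}^{-1}T\ee^{-\ii kyJ})=-\Phi_{0}^{-1}TS\ee^{-\ii kyJ}$. Outside $\Sigma$ this derivative vanishes, so
\begin{equation}\label{GU}
G=U\ee^{\ii\theta J}\qquad\text{for }k\notin\Sigma,\ |\im k|>2\|\q^{0}\|_{\infty}.
\end{equation}
For all $k$, with $S$ and $V$ evaluated at $y=y_{*}$, the chain rule gives
\begin{equation}\label{W}
\begin{gathered}
W:=G^{-1}\db G=\ee^{-\ii\varphi J}\big(V-(\db y_{*})S\big)\ee^{\ii\varphi J},\\
G^{-1}G_{x}=\ii kJ-\ee^{-\ii\varphi J}S\ee^{\ii\varphi J},\qquad
G^{-1}G_{t}=\ii\Omega J-(\partial_{t}y_{*})\,\ee^{-\ii\varphi J}S\ee^{\ii\varphi J}.
\end{gathered}
\end{equation}
The matrix $\ee^{\ii\varphi J}$ is unitary, and $W$ is supported in $\Sigma$. By Lemma~\ref{lem:T}, uniformly for $\q^{0}\in\cB$ and bounded $(x,t)$,
\begin{equation}\label{West}
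|W_{o}|\lesssim\jb{k}^{2-s},\qquad |W_{d}|\lesssim\jb{k}^{1-s}+\jb{k}^{5-2s}\lesssim\jb{k}^{3-s},\qquad |W_{x}|+|W_{t}|\lesssim\jb{k}^{6-s}.
\end{equation}
We look for $\Phi$ in the form $MG^{-1}$, where $\db M=MW$ and $M\to I$ at infinity. With $\mathrm{d}^{2}z$ denoting area measure, this is the equation
\begin{equation}\label{int}
M=I+\cC M,\qquad (\cC f)(k)=\frac1\pi\int_{\Sigma}\frac{f(z)W(z)}{k-z}\dd^{2}z .
\end{equation}

\subsection{Solvability and reconstruction formula}

The part of $\Sigma$ with $|z|\asymp r$ has length $O(r)$ and width $O(1/r)$. Hence $\jb{z}^{-c}$ is integrable on $\Sigma$ for every $c>0$. Moreover,
\begin{equation}\label{cauchy}
\int_{\Sigma}\frac{\jb{z}^{1-\gamma}}{|k-z|}\dd^{2}z\lesssim\jb{k}^{-b},\qquad 0<b<\min(\gamma,1).
\end{equation}
Indeed, a dyadic piece contributes $O(r^{1-\gamma}/\max(r,\jb{k}))$ if $r$ is not comparable to $\jb{k}$, and $O(r^{-\gamma}\log(2+r))$ otherwise.

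\begin{theorem}\label{thm:inverse}
Let $s>2$, $\q^{0}\in\cB$ and $(x,t)\in\R^{2}$. Equation~\eqref{int} has a unique solution $M\in C_{b}(\C)$, and $\Phi=MG^{-1}$ is the unique solution of Problem~\ref{pb}. We have $M^{\sharp}M=\Phi^{\sharp}\Phi=I$. The map $(\q^{0},x,t)\mapsto M$ is continuous. For $0<b<\min(s-2,1)$,
\begin{equation}\label{Mest}
|M-I|\lesssim\jb{k}^{-b},
\end{equation}
uniformly for $\q^{0}\in\cB$ and bounded $(x,t)$.
\end{theorem}

\begin{proof}
Use~\eqref{West} and~\eqref{cauchy} with $\gamma=s-2$. The operator $\cC$ maps the unit ball of $C_{b}(\C)$ to a family that is uniformly $O(\jb{k}^{-b})$. The family is locally equicontinuous, since $W$ is locally bounded. Hence $\cC$ is compact.

Suppose $f=\cC f$. Then $\db f=fW$, so $h=fG^{-1}$ is entire. The entire function $hh^{\sharp}=ff^{\sharp}$ tends to zero at infinity and therefore vanishes. On the real axis this says $hh^{\dagger}=0$. Thus $h=0$ and $f=0$. By the Fredholm alternative, $I-\cC$ is invertible.

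The region $|z|>r$ contributes $O(r^{-(s-2)/2})$ to the norm of $\cC$. On $|z|\le r$, $W$ depends continuously on $(\q^{0},x,t)$ in $L^{3}$, by Lemma~\ref{lem:T} and dominated convergence. H\"older's inequality then shows that $\cC$ is continuous in operator norm. Since $\cB$ is compact, $(I-\cC)^{-1}$ is uniformly bounded for bounded $(x,t)$. This proves continuity of $M$ and~\eqref{Mest}.

The function $\Phi=MG^{\sharp}$ is entire of order at most four, and it solves Problem~\ref{pb} by~\eqref{GU}. Liouville's theorem gives $\Phi\Phi^{\sharp}=MM^{\sharp}=I$. If $\Phi_{1}$ is another solution, then $\Phi_{1}\Phi^{-1}=\Phi_{1}\Phi^{\sharp}$ is entire of finite order and tends to $I$ on each nonreal ray. Divide the plane by finitely many nonreal rays into sufficiently narrow sectors. By the Phragm\'en-Lindel\"of principle $\Phi_{1}\Phi^{-1}$ is bounded, so it equals $I$.
\end{proof}

In particular, $\Phi$ does not depend on $s$, $\rho$, $\Lambda$ or $\chi$. By~\eqref{GU}, neither does $M$ far out on a nonreal ray.

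\begin{proposition}\label{pro:rec}
The reconstruction formula
\begin{equation}\label{rec}
Q(x,t):=\lim_{k\to\ii\infty}2\ii kJM_{o}(x,t,k)=\frac{2\ii}{\pi}J\int_{\Sigma}(MW)_{o}\dd^{2}z
\end{equation}
defines a continuous function of $(\q^{0},x,t)\in\cB\times\R^{2}$. At $t=0$ it returns the initial datum. It commutes with translations in $x$, and it is bounded on $\cB\times\R\times[-\tau,\tau]$ for every $\tau>0$.
\end{proposition}

\begin{proof}
Suppose $|M_{o}|\lesssim\jb{k}^{-b}$ with $0\le b<1$. Then $(MW)_{o}=M_{d}W_{o}+M_{o}W_{d}=O(\jb{k}^{3-s-b})$. By~\eqref{int} and~\eqref{cauchy}, $b$ can be replaced by any number below $\min(b+s-2,1)$. After finitely many steps $b>3-s$, so $(MW)_{o}$ has an integrable majorant on $\Sigma$. Dominated convergence gives the equality in~\eqref{rec} and the continuity.

By~\eqref{weyl}, $\Phi_{0}(x,k)U\ee^{\ii kxJ}=(I+X)D$, where $D(x,k)\to I$ on nonreal rays. Thus $\Phi(x,0,k)=\Phi_{0}(x,k)$, and $Q(x,0)=\lim aXD$ is the initial potential.

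The translated datum $\q^{0}(\cdot+h)$ has scattering data $\Phi_{0}(h,k)U\ee^{\ii khJ}\Delta$. Here $\Delta=D(h,k)^{-1}(I-X(h,k)^{2})^{-1/2}$ is diagonal and tends to $I$ on nonreal rays. Problem~\ref{pb} for this datum is therefore solved by $\Phi(x+h,t,k)\Phi_{0}(h,k)^{-1}$. Its matrix $M$ equals $M(x+h,t,k)\Delta$ for large imaginary $k$, and its potential is $Q(x+h,t)$. Boundedness now follows from the bound at $x=0$.
\end{proof}

\subsection{Smooth potentials}

\begin{proposition}\label{pro:smooth}
The matrix~\eqref{rec} has the form~\eqref{JQ}. For every integer $0\le j<s-2$, the derivative $\partial_{x}^{j}Q$ is continuous and bounded on $\cB\times\R\times[-\tau,\tau]$. If $\q^{0}\in C_{b}^{\infty}$, then $\Phi_{x}=A\Phi$, $\Phi_{t}=E\Phi$, and $\q$ is a classical solution of~\eqref{LPD}.
\end{proposition}

\begin{proof}
First let $\q^{0}\in C_{b}^{\infty}$. Given $p\ge5$, carry out the construction with $s\ge p+8$. By~\eqref{West}, $\cC$ and $M$ are $C^{1}$ in $(x,t)$. Expanding the Cauchy kernel and using~\eqref{cauchy}, we obtain
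\begin{equation}\label{mom}
M=I+\sum_{l=1}^{p}M_{l}k^{-l}+o(k^{-p}),\qquad M_{l}=\frac1\pi\int_{\Sigma}z^{l-1}MW\dd^{2}z .
\end{equation}
This holds uniformly in $\arg k$, and it may be differentiated once in $x$ or $t$. The $M_{l}$ are independent of the auxiliary choices, since they are the asymptotic coefficients on the imaginary axis. We have $Q=\ii[J,M_{1}]$. The identity $M^{\sharp}M=I$ gives $M_{1}^{\dagger}=-M_{1}$, so $Q^{\dagger}=-Q$.

By~\eqref{W}, the entire functions $\Phi_{x}\Phi^{-1}$ and $\Phi_{t}\Phi^{-1}$ equal $-\ii kMJM^{-1}+o(1)$ and $-\ii\Omega MJM^{-1}+o(1)$. Liouville's theorem gives
\[
\Phi_{x}=A\Phi,\qquad \Phi_{t}=-\ii(\Omega MJM^{-1})_{+}\Phi .
\]
The first equation implies $M_{x}=AM+\ii kMJ+O(\jb{k}^{-s})$. Since $p$ is arbitrary,
\begin{equation}\label{recur}
\partial_{x}M_{l}=-\ii[J,M_{l+1}]+QM_{l},\qquad l\ge1 .
\end{equation}
By induction, $\partial_{x}^{j}Q$ is a universal polynomial in $J,M_{1},\dots,M_{j+1}$. Also, the formal series $MJM^{-1}$ satisfies the two equations that define $P$. Hence $\Phi_{t}=E\Phi$, and compatibility gives~\eqref{LPD}.

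Now return to general $s>2$. The symmetry $Q^{\dagger}=-Q$ follows by density. The case $j=0$ is Proposition~\ref{pro:rec}. If $1\le j<s-2$, then $|W|\lesssim\jb{k}^{2-s}$. So the integrals $M_{1},\dots,M_{j+1}$ converge and are continuous in $(\q^{0},x,t)$. The polynomial formula for $\partial_{x}^{j}Q$ extends by density, and translations make the bound uniform in $x$.
\end{proof}

\section{Initial value problem}

\begin{definition}\label{def}
Let $\cI$ be an open interval containing $0$. A \emph{bounded weak solution} is a continuous function $\q$ on $\R\times\cI$ such that
\[
\sup_{\R\times\cI'}|\q|+\sup_{x_{0}\in\R}\int_{\cI'}\int_{x_{0}-1}^{x_{0}+1}|\q_{x}|^{2}\dd x\dd t<\infty
\]
for every compact $\cI'\subset\cI$, and such that~\eqref{LPD} holds in distributions. A cubic term with a second derivative is read as $fq_{xx}=(fq_{x})_{x}-f_{x}q_{x}$.
\end{definition}

Square integrability of $\q_{x}$ is what gives a meaning to terms such as $|\q_{x}|^{2}\q$.

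\subsection{Time evolution of the Weyl eigenfunctions}

If $(I+X)D\ee^{-\ii\theta J}$ solves $\psi_{t}=E\psi$, then the diagonal part of that equation is
\begin{equation}\label{Theta}
D_{t}=\Theta D,\qquad \Theta=\big(E(I+X)\big)_{d}+\ii\Omega J .
\end{equation}
Although $E$ has degree four in $k$, the matrix $\Theta$ is small for large $k$. Fix $x_{0}$, and put $\cI_{0}=[x_{0}-2,x_{0}+2]$ and $\|f\|_{w}=\|\ee^{-|x-x_{0}|}f\|_{L^{2}(\R)}$. In this subsection primes denote $x$-derivatives.

\begin{lemma}\label{lem:Theta}
Let $Q\in C_{b}^{\infty}(\R)$, and let $k$ be large on a fixed nonreal ray. Put $Z=XQX$. Then
\begin{equation}\label{Xw}
|k|\,\|X'\|_{w}+\|X''\|_{w}+|k|^{2}\|Z'\|_{w}\lesssim\|Q'\|_{w},\qquad \|X''-\partial_{x}K^{0}Q'\|_{w}\lesssim|k|^{-2}\|Q'\|_{w},
\end{equation}
and $\Theta=-4\ii\sigma JQ'X''+\Theta_{0}+\Theta_{1}'+\Theta_{2}''$, where
\begin{equation}\label{Thest}
\|\Theta_{0}\|_{L^{1}(\cI_{0})}+\|\Theta_{1}\|_{L^{1}(\cI_{0})}\lesssim\frac{1+\|Q'\|_{w}^{2}}{|k|},\qquad
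\|\Theta_{2}\|_{L^{2}(\cI_{0})}\lesssim\frac{1+\|Q'\|_{w}}{|k|}.
\end{equation}
The constants and the required size of $k$ depend only on the ray and on a bound for $\|Q\|_{\infty}$. In the norm $\|\cdot\|_{w}$, the operators $\partial_{x}K^{0}$ are uniformly bounded and tend strongly to zero as $k\to\infty$.
\end{lemma}

\begin{proof}
In $\|\cdot\|_{w}$, $K^{0}$ has norm $O(|k|^{-1})$. So $\partial_{x}K^{0}=I-aK^{0}$ is uniformly bounded. It tends to zero on $C_{c}^{\infty}$, and hence strongly. The estimates~\eqref{Xw} follow from $|X|\lesssim|k|^{-1}$ and
\[
X'=K^{0}(Q'-Z'),\qquad Z'=X'QX+XQ'X+XQX'.
\]

Put $F=Q-Z$, so that $aX=F-X'$. Repeated use of this relation gives
\begin{align*}
a^{3}QX&=-a^{2}QF-aQF'-QF''+QX''',\\
-a^{2}Q'X&=aQ'F+Q'F'-Q'X'',\qquad aQ''X=-Q''F+Q''X'.
\end{align*}
Insert these identities and~\eqref{E} into~\eqref{Theta}. The contribution of $Q$ to $F$ cancels the terms $a^{2}Q^{2}+a[Q,Q']+QQ''+Q''Q-Q'^{2}$. For the remaining terms use $a^{2}QZ=(QaX)^{2}$ and
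\begin{align*}
QX'''-Q'X''+Q''X'-Q'''X&=-4Q'X''+2(Q'X')'+(QX'-Q'X)'',\\
QZ''-Q'Z'+Q''Z&=(QZ)''-3Q'Z'.
\end{align*}
This gives the stated decomposition, with
\begin{align*}
\Theta_{2}={}&\ii\sigma J(QX'-Q'X+QZ),\qquad \Theta_{1}=2\ii\sigma JQ'X',\\
\Theta_{0}={}&\ii J(QX'-Q'X+QZ)+\ii\sigma J\big(a(QZ'-Q'Z)-3Q'Z'+3(Q^{2}Q'+Q'Q^{2})X\big)\\
&+\ii\sigma J\big((QaX)^{2}+2Q^{3}aX-3Q^{4}\big).
\end{align*}
The last line is $O(|X'|+|Z|)$, because $aX=Q-Z-X'$ is bounded. Now~\eqref{Thest} follows from~\eqref{Xw}.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Let $\q$ be a bounded weak solution with $\q^{0}\in\cM^{s}$, $s>2$. Then the solution of Problem~\ref{pb} satisfies $\Phi_{x}=(-\ii kJ+Q)\Phi$, where $Q$ is the matrix of $\q$. In particular, $\q$ is determined by $\q^{0}$.
\end{theorem}

\begin{proof}
We construct from $\q$ a solution $\Phi$ of the $x$-equation and show that it solves Problem~\ref{pb}. Fix a compact interval $\cI'\subset\cI$ containing $0$. Let $Q^{\varepsilon}$ be the mollification of $Q$ in $(x,t)$. Then $Q^{\varepsilon}\to Q$ boundedly and locally uniformly, and $\int_{\cI'}\|Q^{\varepsilon}_{x}-Q_{x}\|_{w}^{2}\dd t\to0$.

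The nonlinear part of~\eqref{zc} has the form $f+g_{x}$. Here $f$ and $g$ are polynomials in $Q$ and $Q_{x}$, of degrees at most two and one in $Q_{x}$. The linear part commutes with mollification. Therefore
\begin{equation}\label{res}
\mathcal R^{\varepsilon}:=A^{\varepsilon}_{t}-E^{\varepsilon}_{x}+[A^{\varepsilon},E^{\varepsilon}]=f^{\varepsilon}+g^{\varepsilon}_{x},\qquad f^{\varepsilon},g^{\varepsilon}\to0\ \text{ in }L^{1}_{\mathrm{loc}}.
\end{equation}

\emph{Step 1: an entire eigenfunction.} Let $\Psi^{\varepsilon}(x,y,t)$ be the propagator of $\psi_{x}=A^{\varepsilon}\psi$ from $y$ to $x$. By variation of constants,
\begin{equation}\label{prop}
\Psi^{\varepsilon}_{t}-E^{\varepsilon}(x)\Psi^{\varepsilon}+\Psi^{\varepsilon}E^{\varepsilon}(y)=\int_{y}^{x}\Psi^{\varepsilon}(x,z)\mathcal R^{\varepsilon}(z)\Psi^{\varepsilon}(z,y)\dd z .
\end{equation}
Let $\omega\ge0$ be a rescaled bump function of integral one, centered at $x_{0}$, with width $c_{0}\jb{k}^{-1}$. For small $c_{0}$, the solution $\Gamma^{\varepsilon}(x,t)=\int\Psi^{\varepsilon}(x,y,t)\omega(y)\dd y$ satisfies $|\Gamma^{\varepsilon}-I|\le\frac12$ on the support of $\omega$. So it is invertible, and $\Psi^{\varepsilon}(x,y)=\Gamma^{\varepsilon}(x)\Gamma^{\varepsilon}(y)^{-1}$. Define $\Phi^{\varepsilon}=\Gamma^{\varepsilon}c^{\varepsilon}(t)$ by
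\[
c^{\varepsilon}_{t}=H^{\varepsilon}c^{\varepsilon},\qquad H^{\varepsilon}(t)=\int(\Gamma^{\varepsilon})^{-1}E^{\varepsilon}\omega\dd y,\qquad \Phi^{\varepsilon}(0,0)=I .
\]

In $H^{\varepsilon}$, integrate by parts to remove $Q^{\varepsilon}_{xx}$ and $Q^{\varepsilon}_{xxx}$. At most two derivatives fall on $(\Gamma^{\varepsilon})^{-1}$, and they are computed from the $x$-equation. The resulting integrand is at most quadratic in $Q^{\varepsilon}_{x}$. Hence $H^{\varepsilon}$ converges in $L^{1}(\cI')$, with norm $O(\jb{k}^{p})$ for a fixed $p$, uniformly in $x_{0}$. It follows that $\Phi^{\varepsilon}$ converges locally uniformly to an invertible $\Phi$, with $\Phi_{x}=A\Phi$ and $\Phi|_{t=0}=\Phi_{0}$.

By~\eqref{res}, \eqref{prop} and one integration by parts in $z$,
\begin{equation}\label{almost}
\Phi^{\varepsilon}_{t}-E^{\varepsilon}\Phi^{\varepsilon}\to0\quad\text{in }L^{1}_{\mathrm{loc}}.
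\end{equation}
For two choices of $\omega$, the quotient $(\Phi_{1}^{\varepsilon})^{-1}\Phi_{2}^{\varepsilon}$ depends only on $t$. By~\eqref{almost}, its derivative tends to zero in $L^{1}(\cI')$. Thus $\Phi$ is independent of $\omega$ and $x_{0}$. One choice of $\omega$ serves for all $k$ in a disk, so $\Phi$ is entire. Choosing $x_{0}=x$ gives
\begin{equation}\label{order}
|\Phi(x,t,k)\Phi_{0}(x,k)^{-1}|\le\exp(C\jb{k}^{p}),\qquad x\in\R,\ t\in\cI'.
\end{equation}
In particular, $\Phi$ has finite order.

\emph{Step 2: Weyl eigenfunctions are preserved.} Let $|\im k|>2\sup_{\R\times\cI'}|Q|$. By~\eqref{order}, each column of $\Phi(\cdot,t,k)U$ is bounded on the same half-line as at $t=0$. Let $X$ now belong to $Q(\cdot,t)$. Section~\ref{ss:weyl} gives
\begin{equation}\label{fact}
\Phi U\ee^{\ii\theta J}=(I+X)D,\qquad D\text{ diagonal},\qquad D_{x}=QXD .
\end{equation}

\emph{Step 3: normalization.} Let $k$ be large on a nonreal ray. Take a bump function $\omega$ of integral one that is supported in $\cI_{0}$ and is now independent of $k$. Put $d(t)=\int\omega D\dd x$. Then $d(t)=(I+O(|k|^{-1}))D(x_{0},t)$, and $d(0)\to I$ as $k\to\infty$. With $M^{\varepsilon}=\Phi^{\varepsilon}U\ee^{\ii\theta J}$, \eqref{almost} gives
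\[
d(t)-d(0)=\lim_{\varepsilon\to0}\int_{0}^{t}\!\!\int\omega\,\big(E^{\varepsilon}M^{\varepsilon}+\ii\Omega M^{\varepsilon}J\big)_{d}\dd x\dd t'.
\]

Integrate by parts as in Step~1, using $M^{\varepsilon}_{x}=A^{\varepsilon}M^{\varepsilon}+\ii kM^{\varepsilon}J$. The integrand becomes linear in $M^{\varepsilon}$, with coefficients bounded in $L^{1}$. So the limit is unchanged if $M^{\varepsilon}$ is replaced by another solution of this $x$-equation with the same locally uniform limit. We use $(I+X^{\varepsilon})D^{\varepsilon}$, where $X^{\varepsilon}$ belongs to $Q^{\varepsilon}$, $D^{\varepsilon}_{x}=Q^{\varepsilon}X^{\varepsilon}D^{\varepsilon}$ and $D^{\varepsilon}(x_{0},t)=D(x_{0},t)$. The integrand is then $\omega\Theta^{\varepsilon}D^{\varepsilon}$.

On $\cI_{0}$ we have $|D^{\varepsilon}|+|D_{x}^{\varepsilon}|\lesssim|d|$ and $\|D^{\varepsilon}_{xx}\|_{L^{2}}\lesssim(1+\|Q^{\varepsilon}_{x}\|_{w})|d|$. Lemma~\ref{lem:Theta} therefore gives
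\[
|d(t)-d(0)|\lesssim\Big|\int_{0}^{t}h_{k}|d|\dd t'\Big|,\qquad
h_{k}=\|Q_{x}\|_{w}\|\partial_{x}K^{0}Q_{x}\|_{w}+\frac{1+\|Q_{x}\|_{w}^{2}}{|k|}.
\]
By dominated convergence, $h_{k}\to0$ in $L^{1}(\cI')$. Gronwall's inequality yields $d(t)\to I$, and so $D(x_{0},t)\to I$. Since $x_{0}$ is arbitrary, \eqref{fact} shows that $\Phi$ solves Problem~\ref{pb}.
\end{proof}

\subsection{Global solutions}

\begin{theorem}\label{thm:main}
Let $N\ge1$, $\sigma\in\R\setminus\{0\}$ and $s>2$. For every $\q^{0}\in\cM^{s}$, formula~\eqref{rec} gives the unique bounded weak solution of~\eqref{LPD} on $\R\times\R$. The solution is classical if $s>6$. For all $\rho\ge1$ and $\tau>0$ the following hold.
\begin{enumerate}
\item There is $C$ such that $\|\q^{0}\|_{s}\le\rho$ implies
\begin{equation}\label{bound}
\sum_{0\le j<s-2}\ \sup_{x\in\R,\,|t|\le\tau}|\partial_{x}^{j}\q|+\sup_{x_{0}\in\R}\int_{-\tau}^{\tau}\int_{x_{0}-1}^{x_{0}+1}|\q_{x}|^{2}\dd x\dd t\le C .
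\end{equation}
\item For every $\varepsilon>0$ there is $L$ with the following property. If $\|\q^{0}\|_{s},\|\p^{0}\|_{s}\le\rho$ and $|\q^{0}-\p^{0}|\le1/L$ on $[x-L,x+L]$, then the corresponding solutions satisfy $|\q(x,t)-\p(x,t)|\le\varepsilon$ for $|t|\le\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pointwise bounds are in Proposition~\ref{pro:smooth}, and uniqueness is Theorem~\ref{thm:unique}. Statement~(2) at $x=0$ is the uniform continuity of~\eqref{rec} on the compact set $\cB\times[-\tau,\tau]$. Translations give it for all $x$. It remains to control $\q_{x}$ and to verify the equation.

First let $\q^{0}\in\cB\cap C_{b}^{\infty}$. By Proposition~\ref{pro:smooth}, $\q$ is a classical solution whose $x$-derivatives are bounded on time strips. Let $\mathcal Q$ range over the rectangles $[x_{0}-1,x_{0}+1]\times[-\tau,\tau]$, and put $\nu=\sup_{\mathcal Q}\|Q_{x}\|_{L^{2}(\mathcal Q)}<\infty$. All constants below are uniform in $\q^{0}$.

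Take $k=\ii\kappa$ with $\kappa$ large. By~\eqref{GU} and~\eqref{fact}, $D=M_{d}$. Hence~\eqref{Mest} gives $D=I+O(\kappa^{-b})$ for $|x|\le2$ and $|t|\le\tau$. By~\eqref{Theta}, $\partial_{t}\tr(J\log D)=\tr(J\Theta)$. Choose a smooth $\omega\ge0$, supported in $(-2,2)$ and equal to one on $[-1,1]$. Then
\begin{equation}\label{flux}
\int_{-\tau}^{\tau}\!\int\omega\tr(J\Theta)\dd x\dd t=O(\kappa^{-b}).
\end{equation}

The matrix $a=-2\kappa J$ is Hermitian, and~\eqref{ric} gives $Q_{x}=X_{xx}+aX_{x}+Z_{x}$. Since $Q_{x}^{\dagger}=-Q_{x}$,
\[
-\re\tr(Q_{x}X_{xx})=\tr(X_{xx}^{\dagger}X_{xx})+\tfrac12\partial_{x}\tr(X_{x}^{\dagger}aX_{x})+\re\tr(Z_{x}^{\dagger}X_{xx}).
\]
Take the imaginary part of~\eqref{flux}, apply Lemma~\ref{lem:Theta}, and move all total derivatives onto $\omega$. Since $\sigma\ne0$ and $\int_{-\tau}^{\tau}\|Q_{x}\|_{w}^{2}\dd t\lesssim\nu^{2}$, we get
\[
\|X_{xx}\|_{L^{2}(\mathcal Q)}^{2}\lesssim\kappa^{-b}+\kappa^{-1}(1+\nu^{2})
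\]
for $x_{0}=0$. By translation this holds for every $\mathcal Q$. With~\eqref{Xw} it gives
\begin{equation}\label{high}
\|Q_{x}-aX_{x}\|_{L^{2}(\mathcal Q)}^{2}\lesssim\kappa^{-b}+\kappa^{-1}(1+\nu^{2}).
\end{equation}
In $L^{2}(\mathcal Q)$ we have the interpolation inequality
\begin{equation}\label{interp}
\|f_{x}\|^{2}\lesssim\|f\|\,\|f_{xx}\|+\|f\|^{2}.
\end{equation}
It yields $\|aX_{x}\|^{2}\lesssim\kappa\nu+1$. Thus $\nu^{2}\lesssim1+\kappa\nu+\nu^{2}/\kappa$. Fixing a large $\kappa$ shows that $\nu$ is bounded uniformly in $\q^{0}$.

For general $\q^{0}\in\cB$, choose $\q^{0}_{n}\in\cB\cap C_{b}^{\infty}$ converging to $\q^{0}$. By Proposition~\ref{pro:rec}, $Q_{n}\to Q$ boundedly and locally uniformly on $\R\times[-\tau,\tau]$. For fixed $\kappa$, the functions $X_{n}$ then converge locally uniformly, and $\partial_{x}^{2}X_{n}$ is bounded in $L^{2}(\mathcal Q)$. By~\eqref{interp}, $\partial_{x}X_{n}$ converges in $L^{2}(\mathcal Q)$. Now~\eqref{high} gives
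\[
\limsup_{n,m\to\infty}\|\partial_{x}Q_{n}-\partial_{x}Q_{m}\|_{L^{2}(\mathcal Q)}^{2}\lesssim\kappa^{-b}.
\]
Letting $\kappa\to\infty$, we find that $\partial_{x}Q_{n}\to Q_{x}$ strongly in $L^{2}_{\mathrm{loc}}$. This proves~\eqref{bound} and allows passage to the limit in every term of~\eqref{LPD}. If $s>6$, four $x$-derivatives of $\q$ are continuous, and the equation shows that $\q_{t}$ is continuous.
\end{proof}

\section{Boundary conditions and optimal regularity}

\subsection{Different types of nonzero boundary conditions}

Let $\Xi$ be a Hermitian $N\times N$ matrix, let $\mathbf{c}\in\C^{N}$, and put $n_{j}=\mathbf{c}^{\dagger}\Xi^{j}\mathbf{c}$. Substitution shows that~\eqref{LPD} has the plane wave solution $\ee^{\ii(\Xi x+\varpi t)}\mathbf{c}$, where
\begin{equation}\label{plane}
\varpi=\varpi(\Xi,\mathbf{c})=-\Xi^{2}+2n_{0}+\sigma\big(\Xi^{4}-4n_{0}\Xi^{2}-4n_{1}\Xi-4n_{2}+6n_{0}^{2}\big).
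\end{equation}

\begin{corollary}\label{cor:bc}
Let $\q^{0},\p^{0}\in\cM^{s}$ with $s>2$. If $\q^{0}-\p^{0}\to0$ as $x\to+\infty$, then $\q-\p\to0$ as $x\to+\infty$, locally uniformly in $t$. The same holds at $-\infty$. In particular, if $\q^{0}(x)-\ee^{\ii\Xi_{\pm}x}\q_{\pm}\to0$ as $x\to\pm\infty$, with $\q_{\pm}\in\C^{N}$ and $\Xi_{\pm}$ Hermitian, then for all $t$
\[
\q(x,t)-\exp\big(\ii\Xi_{\pm}x+\ii\varpi(\Xi_{\pm},\q_{\pm})t\big)\q_{\pm}\to0,\qquad x\to\pm\infty .
\]
If $\q^{0}$ is periodic or Bohr almost periodic, then so is $\q(\cdot,t)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(2). For the second assertion take $\p$ to be a plane wave. For the last assertion take $\p^{0}$ to be a translate of $\q^{0}$ by a period or an almost period.
\end{proof}

The boundary conditions~\eqref{NZBC} correspond to $N=2$, $\Xi_{\pm}=0$ and parallel vectors $\q_{\pm}$ of equal length. In Corollary~\ref{cor:bc} the two vectors are unrelated, each component may have its own wave number at each end, and no rate of convergence is required. By Theorem~\ref{thm:unique}, Problem~\ref{pb} also represents every solution that is bounded together with its $x$-derivatives on time strips. This includes regular solitons with poles of any order and rogue waves.

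\subsection{Optimality of the regularity condition}

\begin{theorem}\label{thm:sharp}
Let $\q_{\pm}\in\C^{N}$. There are smooth data $\q^{0}_{n}$, each equal to $\q_{\pm}$ near $\pm\infty$, such that
\[
\sup_{n}\|\q_{n}^{0}\|_{C_{b}^{2}}<\infty,\qquad |\q_{n}(0,1)|\to\infty .
\]
Hence, for $s\le2$, no bound on $\|\q^{0}\|_{s}$ controls the amplitude at time one.
\end{theorem}

\begin{proof}
We begin with $N=1$ and the classical RH problem~\cite{BC}. Let $r\in C_{c}^{\infty}(0,\infty)$ be real, with $\|r\|_{\infty}\le\frac14$ and $\|r\|_{L^{2}}<1$. For $z\in\R$ put
\[
\vartheta=zx+\Omega(z)(t-1),\qquad w_{+}=\begin{bmatrix}0&0\\ r\ee^{2\ii\vartheta}&0\end{bmatrix},\qquad w_{-}=w_{+}^{\dagger},\qquad w=w_{+}+w_{-}.
\]
Let $C_{\pm}$ be the Cauchy boundary operators on $\R$, and let $\cC_{r}f=C_{+}(fw_{-})+C_{-}(fw_{+})$. This operator has norm at most $2\|r\|_{\infty}$ on $L^{2}$. So $\mu=I+\cC_{r}\mu$ has a unique solution with $\|\mu-I\|_{L^{2}}\lesssim\|r\|_{L^{2}}$, and it is smooth in $(x,t)$.

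The function $M=I+(2\pi\ii)^{-1}\int\mu w(z-k)^{-1}\dd z$ has the Hermitian jump $(I+w_{-})(I+w_{+})$, so $MM^{\sharp}=I$. The jump of $M\ee^{-\ii\vartheta J}$ is independent of $(x,t)$. The Liouville argument of Proposition~\ref{pro:smooth} therefore applies, with
\[
M_{l}=-\frac{1}{2\pi\ii}\int_{\R}z^{l-1}\mu w\dd z .
\]
It gives a solution $q$ of~\eqref{LPD} all of whose $x$-derivatives are bounded. By~\eqref{recur},
\begin{equation}\label{Qxx}
\begin{gathered}
Q=2\ii JM_{1,o},\qquad Q_{x}=4M_{2,o}+2\ii JQM_{1,d},\\
Q_{xx}=-8\ii JM_{3,o}+4QM_{2,d}+2\ii J(Q_{x}M_{1,d}+Q^{2}M_{1,o}).
\end{gathered}
\end{equation}

\emph{Step 1: adding one wave packet.} Suppose that $|q(\cdot,0)|\le1$. Since $|M_{1,d}|\lesssim\|r\|_{L^{2}}^{2}$, we have $|M_{1}|\lesssim1$ at $t=0$. Fix a nonzero $r_{0}\in C_{c}^{\infty}(1,2)$ with $0\le r_{0}\le1$, and let $0<\alpha<1$. Replace $r$ by
\[
\hat r=r+r_{\lambda},\qquad r_{\lambda}(z)=\alpha\lambda^{-1}r_{0}(z/\lambda).
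\]
Hats mark the new quantities, and $w_{\lambda}$ is the matrix $w$ built from $r_{\lambda}$. Below, $o(1)$ refers to $\lambda\to\infty$ with $r$ and $\alpha$ fixed, uniformly in $x$. Constants in $O(\cdot)$ are independent of $r$ and $\alpha$ once $\lambda$ is large.

Since $\|r_{\lambda}\|_{L^{2}}\le\alpha\lambda^{-1/2}$ and $\|r_{\lambda}\|_{\infty}\le\alpha\lambda^{-1}$, we have $\|\hat\mu-\mu\|_{L^{2}}=o(1)$. Thus
\[
\hat M_{l}=M_{l}+m_{l}+o(1),\qquad m_{l}=-\frac{1}{2\pi\ii}\int z^{l-1}\hat\mu w_{\lambda}\dd z .
\]
At $(x,t)=(0,1)$ the phase $\vartheta$ vanishes, and so
\begin{equation}\label{gain}
\hat q(0,1)=q(0,1)-\frac{\alpha}{\pi}\int r_{0}\dd z+o(1).
\end{equation}

Now let $t=0$. On $[\lambda,2\lambda]$, the function $h=\cC_{r}\hat\mu$ is a Cauchy integral over the fixed support of $r$. Hence $h=(M_{1}+o(1))/z=O(\lambda^{-1})$ there, and its total variation there is $o(1)$. Iterating $\hat\mu=I+h+\cC_{r_{\lambda}}\hat\mu$ once gives
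\[
\hat\mu=I+h+\cC_{r_{\lambda}}I+\mu_{1},\qquad \mu_{1}=\cC_{r_{\lambda}}(h+\cC_{r_{\lambda}}\hat\mu),\qquad \|\mu_{1}\|_{L^{2}}=O(\alpha\lambda^{-3/2}).
\]
On $[\lambda,2\lambda]$ we have $|\vartheta_{zz}|\gtrsim\lambda^{2}$. Van der Corput's lemma~\cite[Chapter VIII]{St} gives $|\int\ee^{\pm2\ii\vartheta}f\dd z|\lesssim\lambda^{-1}\|f_{z}\|_{L^{1}}$ for smooth $f$ supported in this interval. So $I$ contributes $O(\alpha\lambda^{l-3})$ to $m_{l}$, and $h$ contributes $o(\lambda^{l-3})$. By the Cauchy-Schwarz inequality, $\mu_{1}$ contributes $O(\alpha^{2}\lambda^{l-3})$ and $\cC_{r_{\lambda}}I$ contributes $O(\alpha^{2}\lambda^{l-2})$. The last contribution is diagonal. Therefore
\[
m_{1}=o(1),\quad m_{2,o}=o(1),\quad m_{2,d}=O(\alpha^{2})+o(1),\quad m_{3,o}=\ell_{\lambda}+O(\alpha^{2})+o(1),
\]
where $\ell_{\lambda}(x)=-(2\pi\ii)^{-1}\int z^{2}w_{\lambda}\dd z=O(\alpha)$. By~\eqref{Qxx}, at $t=0$,
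\begin{equation}\label{cost}
\hat Q=Q+o(1),\qquad \hat Q_{x}=Q_{x}+o(1),\qquad \hat Q_{xx}=Q_{xx}-8\ii J\ell_{\lambda}+O(\alpha^{2})+o(1).
\end{equation}
For fixed $\lambda$, $\ell_{\lambda}(x)\to0$ as $|x|\to\infty$ by the Riemann-Lebesgue lemma. For bounded $x$ and large $\lambda$ we have $|\vartheta_{z}|\gtrsim\lambda^{3}$. An integration by parts then shows that $\ell_{\lambda}\to0$ locally uniformly as $\lambda\to\infty$.

\emph{Step 2: iteration.} Start from $r=0$ and apply Step~1 a total of $n=\lceil\alpha^{-3/2}\rceil$ times. At each step, choose $\lambda$ so large that the hypotheses on $r$ persist and the $o(1)$ terms in~\eqref{gain} and~\eqref{cost} are at most $\alpha/n$. Then $|q(\cdot,0)|\le\alpha$ throughout. Also require $|\ell_{\lambda}|\le\alpha/n$ on the bounded set where the sum of the earlier $\ell_{\lambda}$ exceeds $\alpha/n$ in norm. By induction, the sum of all the $\ell_{\lambda}$ is $O(\alpha)$. For small $\alpha$ the final solution satisfies
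\[
\|q(\cdot,0)\|_{C_{b}^{2}}\lesssim\alpha+n\alpha^{2}\lesssim\alpha^{1/2},\qquad |q(0,1)|\gtrsim n\alpha\ge\alpha^{-1/2}.
\]

\emph{Step 3: adding the backgrounds.} The vector $\q=(q,0,\dots,0)^{T}$ solves~\eqref{LPD}. For $L\ge1$ consider the smooth datum
\[
\chi(|x|/L)\,\q(x,0)+\big(1-\chi(|x|/L)\big)\q_{\pm},\qquad \pm x\ge0 .
\]
Its $C_{b}^{2}$ norm is bounded independently of $L$ and $\alpha$. For fixed $\alpha$, these data are bounded in $\cM^{3}$ and converge locally uniformly to $\q(\cdot,0)$ as $L\to\infty$. By Theorem~\ref{thm:main}(2), their solutions at $(0,1)$ converge to $\q(0,1)$. Let $\alpha\to0$, choosing $L$ large for each $\alpha$. The last assertion of the theorem follows because $C_{b}^{2}$ embeds in $\cM^{s}$ for $s\le2$.
\end{proof}

\section{Conclusion}

The IST for the focusing $N$-component LPD equation has been established for all data in $\cM^{s}$ with $s>2$. The inverse problem is always solvable, and it produces the unique global bounded weak solution. For such data, the restrictions of~\cite{HYZ} to two components, parallel constant backgrounds, integrable perturbations and simple eigenvalues are removed. In the scalar case, the nine derivatives that suffice for the fourth-order flow in~\cite{KWXZ} are reduced to any number above two, and two derivatives do not control the amplitude.

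Some questions remain open. The constant in~\eqref{bound} comes from compactness, so it gives no growth rate in time. Theorem~\ref{thm:sharp} excludes an amplitude bound for $s\le2$, but it does not exclude a theory of unbounded solutions in that range. Finally, the vanishing argument uses the focusing symmetry, and Lemma~\ref{lem:T} reaches only the distances $|y|\lesssim|k|^{3}$ of the fourth-order flow. The defocusing equation and the higher flows would need further arguments.

\end{document}
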